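\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\def\ee{{\mathcal E}}
\def\eps{\varepsilon}
\def\supp{{\mathrm{supp}\,}}
\def\R{{\mathbb{R}}}
\def\T{{\mathbb{T}}}
\def\Z{{\mathbb{Z}}}
\def\d{\,{\mathrm{d}}}
\newcommand{\norm}[1]{{\|{#1}\|}}
\newenvironment{definition}{\vskip3pt\noindent\sl\textbf{Definition.}\ }{\rm\vskip3pt}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}


\begin{document}
\title[An optimal Benedicks-Amrein-Berthier theorem]{An optimal form of the Benedicks-Amrein-Berthier uncertainty principle on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well the Fourier transform of a function $f\in L^2(\R)$ with support of finite measure can be
concentrated on sets of large measure. Let $\theta$ be positive and nonincreasing. We prove that there is a nonzero such $f$
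for which, for every $v$, the $L^2$-norm of $\widehat f$ outside some set of measure $v$ is $O(e^{-v\theta(v)})$, if and only if
$\int^\infty\theta(v)\d v/v<\infty$. Ingham's theorem thus remains true when intervals are replaced by arbitrary measurable sets on both sides,
although $\widehat f$ is then no longer analytic. The result follows from a sharp extension of Nazarov's inequality to a sequence of sets of frequencies,
in which the contributions of the sets add up. This inequality also gives a Hardy type uncertainty principle for distribution functions.
We apply our results to the Schr\"odinger equation and to radial functions on $\R^3$.
\end{abstract}

\maketitle

\section{Introduction}
An uncertainty principle asserts that a nonzero function and its Fourier transform cannot both be small. Two meanings of the word
``small'' have been studied in depth ({\it see} \cite{FS,HJ}). In the theorems of Hardy \cite{Ha} and Ingham \cite{In} it means fast decay at infinity.
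The proofs rest on complex analysis and the exact thresholds are known. In the theorems of Benedicks \cite{Be} and Amrein-Berthier \cite{AB}
it means that the support has finite measure, whatever its shape. Ghobber and Jaming \cite{GJ} extended this second principle to a large class of
integral operators.

The purpose of this paper is to find the exact threshold in the second setting, for the Fourier transform on the line.

\medskip

To state the problem, we measure the concentration of $g\in L^2(\R)$ by
$$
\ee_g(v)=\inf\bigl\{\norm{g}_{L^2(\Sigma^c)}\,:\ |\Sigma|\le v\bigr\}=\left(\int_v^\infty g^*(u)^2\d u\right)^{1/2},
$$
where $g^*$ is the nonincreasing rearrangement of $|g|$. Let $f\ne0$ be supported in a set $S$ of finite measure.
The Benedicks-Amrein-Berthier theorem says that $\ee_{\widehat f}$ never vanishes. How fast can it tend to $0$?

To our knowledge, the best answer so far comes from Nazarov's inequality \cite{Na} ({\it see} \cite{Ja} for higher dimensions),
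\begin{equation}\label{eq:naz}
\norm{f}_2\le Ce^{C|S||\Sigma|}\Bigl(\norm{f}_{L^2(S^c)}+\norm{\widehat f\,}_{L^2(\Sigma^c)}\Bigr),
\end{equation}
which gives $\ee_{\widehat f}(v)\ge C^{-1}e^{-C|S|v}\norm{f}_2$. The form of the constant in \eqref{eq:naz} is optimal, but the functions that show this depend on $\Sigma$.
For a fixed $f$, the inequality does not exclude the rate $e^{-bv}$ with $b$ small.

If $S$ is bounded, then $\widehat f$ is entire of exponential type and much more is true. For positive nonincreasing $\theta$, Ingham proved that a nonzero compactly supported $f$ with
$\widehat f(\xi)=O(e^{-|\xi|\theta(|\xi|)})$ exists exactly when
\begin{equation}\label{eq:ingham}
\int_1^\infty\frac{\theta(v)}{v}\d v<\infty.
\end{equation}
The necessity of \eqref{eq:ingham} reflects the convergence of $\int(1+\xi^2)^{-1}\log|\widehat f(\xi)|\d\xi$. For sets of finite measure this convergence fails.
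Kargaev \cite{Ka} found such a set $S$ for which $\widehat{\chi_S}$ vanishes on an interval, and Nazarov and Olevskii \cite{NO} found one for which the support of $\widehat{\chi_S}$
has density zero. Our first result is that Ingham's threshold survives nevertheless.

\medskip

\noindent{\bf Theorem A.}\\
{\sl Let $\theta:(0,\infty)\to(0,\infty)$ be nonincreasing. There exists a nonzero $f\in L^2(\R)$ with
$$
|\supp f|<\infty\qquad\mbox{and}\qquad \ee_{\widehat f}(v)=O\bigl(e^{-v\theta(v)}\bigr),\quad v\to\infty,
$$
if and only if \eqref{eq:ingham} holds.}

\medskip

In terms of the level sets $n(t)=|\{|\widehat f|>e^{-t}\}|$ of a nonzero $f$ with support of finite measure, Benedicks's theorem says that $n$ is unbounded and
\eqref{eq:naz} says that it is not $o(t)$. We obtain that $n$ is neither $O(t\log t)$ nor $O(t\log t\log\log t)$, while $O(t\log t\,(\log\log t)^{1+\eps})$ does occur
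(Corollary \ref{cor:level}).

Theorem A cannot be proved with one set $\Sigma$ at a time. We therefore extend the notion of a strong annihilating pair.

\begin{definition}\ \\
Let $0<t_1<\cdots<t_m$ and let $S,\Sigma_1,\ldots,\Sigma_m\subset\R$ be measurable. We call $(S;\Sigma_1,\ldots,\Sigma_m)$
a \emph{strong annihilating family} at the levels $t_1,\ldots,t_m$ if, for every $f\in L^2(\R)$,
\begin{equation}\label{eq:family}
\norm{f}_2\le\max\Bigl\{e^{t_m}\norm{f}_{L^2(S^c)},\ \max_{1\le j\le m}e^{t_j}\norm{\widehat f\,}_{L^2(\Sigma_j^c)}\Bigr\}.
\end{equation}
\end{definition}

Nazarov's inequality says that a set $\Sigma$, used at a large level $t$, annihilates every $S$ of measure at most $ct/|\Sigma|$.
Our main theorem is that these amounts add up.

\medskip

\noindent{\bf Theorem B.}\\
{\sl Let $t_1\ge32$, $t_{j+1}\ge2t_j$ and $\eta_1\ge\eta_2\ge\cdots\ge\eta_m>0$.
\begin{enumerate}
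\item If $|\Sigma_j|\le t_j/\eta_j$ for every $j$ and $|S|\le2^{-20}\sum_j\eta_j$, then $(S;\Sigma_1,\ldots,\Sigma_m)$ is a strong annihilating family at the levels $t_1,\ldots,t_m$.
\item If the $\Sigma_j$ are intervals centered at $0$ of length $t_j/\eta_j$ and $S$ is an interval of length $18\sum_j\eta_j$, then it is not.
\end{enumerate}}

\medskip

Thus intervals are the worst case, up to an absolute factor on $|S|$ that does not depend on $m$. The case $m=1$ is \eqref{eq:naz}, which is not used in the proof.

Theorem B also applies when $f$ is only concentrated on sets of finite measure.

\medskip

\noindent{\bf Theorem C.}\\
{\sl Let $\omega:[1,\infty)\to(0,\infty)$ be nondecreasing, with $\omega(v)/v$ nonincreasing, and assume that $I(V)=\int_1^V\omega(v)v^{-2}\d v$ tends to infinity.
If $\norm{f}_2=1$ and $\ee_{\widehat f}(v)=O(e^{-\omega(v)})$, then for all large $V$,
$$
\ee_f\bigl(2^{-23}I(V)\bigr)\ge e^{-\omega(V)}.
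$$}

For instance, $\ee_{\widehat f}(v)=O(e^{-bv})$ forces $\ee_f(s)\ge\exp(-be^{Cs/b})$ for large $s$, with $C=2^{23}$. The function $f(x)=e^{-\cosh x}$ shows that a double exponential is the right order.
For pointwise majorants, results of this kind go back to Hirschman \cite{Hi}; {\it see} \cite{DV,Ne} for recent work.

\medskip

The proof of Theorem B removes $S$ from left to right. Each level, starting with the highest, shows that $f$ is small on one more piece of $S$, at the price of half of the precision.
Such a scheme is familiar from the theory of quasi-analytic classes \cite{Ba}. For a single step we periodize as in \cite{Be}, with a random period as in \cite{Na}.
We then eliminate extreme frequencies of a sparse polynomial by differentiation. This device appears in \cite{Na} and, combined with Mahler's inequality, in \cite{DS,AV}.

The bound of \cite{AV} would lose a logarithmic factor at each level, and two new arguments remove this loss. First, we combine differentiation with a damping
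that discards a whole range of frequencies at a fixed cost (Lemma \ref{lem:sparse}). A step may still remove very little of $S$. Second, we show that such a step can be
charged to a part of $S$ lying further to the right, and that no part is charged twice (Lemma \ref{lem:count}). This count is in the spirit of the linear bound for well-separated pairs in \cite{CK}.

Two limitations should be mentioned. Without monotonicity of the $\eta_j$ we lose a slowly growing factor (Theorem \ref{th:main}). As a result, for an arbitrary nonzero $f$ with support of finite measure we prove that
\begin{equation}\label{eq:triple}
\int_1^V\log\frac{\norm{f}_2}{\ee_{\widehat f}(v)}\,\frac{\mathrm{d}v}{v^2}=O(\log\log\log V),
\end{equation}
and we do not know whether the integral is always bounded. Also, the method relies on the Poisson formula on the line. It does not cover the general operators of \cite{GJ},
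nor the question, recalled there, of the best form of \eqref{eq:naz} in higher dimensions.

\medskip

Section 2 contains the estimate for a single step. In Section 3 we count the steps and prove Theorems A, B and C. Section 4 gives two examples.

\subsection*{Notation}
We set $\widehat f(\xi)=\int f(x)e^{-2\pi ix\xi}\d x$. We write $|S|$ for the Lebesgue measure of $S$, $S^c$ for its complement, $\chi_S$ for its characteristic function, and $S_a=S\cap[a,\infty)$.
By $\supp f$ we mean the set $\{f\ne0\}$, not its closure. The unit circle $\T$ carries the normalized arc length measure $\sigma$.

\section{A one-sided local uncertainty principle}

In this section we fix an integer $q\ge1$ and put
$$
K=16(q+1)^2.
$$
For Theorems A, B and C, the value $q=3$ is enough.

For a trigonometric polynomial $F(z)=\sum_jc_jz^j$ and $\eps>0$, let
$$
M_\eps(F)=\exp\int_\T\log\max(|F|,\eps)\d\sigma.
$$
For $\eps=0$ this formula defines the Mahler measure $M(F)$. We will use Mahler's inequality \cite{Ma}:
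{\sl if $P$ is an algebraic polynomial of degree at most $n$, then $M(P')\le nM(P)$.}
Part (2) of the next lemma is also a special case of a theorem of Arestov \cite{Ar}.

\begin{lemma}\label{lem:mahler}\ \\
Let $F=\sum_jc_jz^j$ and $G$ be trigonometric polynomials.
\begin{enumerate}
\item $M_\eps(F+G)\le\bigl(1+\norm{G}_{L^2(\T)}/\eps\bigr)M_\eps(F)$.
\item Assume that $c_j=0$ for $j\notin[\alpha,\beta]$, where $\alpha<\beta$ are integers. Multiplying every $c_j$ by $\frac{j-\alpha}{\beta-\alpha}$, or every $c_j$ by
$\frac{\beta-j}{\beta-\alpha}$, does not increase $M_\eps(F)$.
\item Assume that $c_j=0$ for $j<\alpha$, where $\alpha\in\R$, and let $0<r<1$. Multiplying every $c_j$ by $r^{j-\alpha}$ does not increase $M_\eps(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\max(|F+G|,\eps)\le(1+|G|/\eps)\max(|F|,\eps)$ and the concavity of the logarithm.

For (2), let $n=\beta-\alpha$ and $P=z^{-\alpha}F$. For $\zeta\in\T$, Mahler's inequality applied to $P+\eps\zeta z^n$ gives
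$$
M\bigl(zP'/n+\eps\zeta z^n\bigr)\le M\bigl(P+\eps\zeta z^n\bigr).
$$
Take logarithms and integrate in $\zeta$. Since $\int_\T\log|u+\eps\zeta|\d\sigma(\zeta)=\log\max(|u|,\eps)$, we get $M_\eps(zP'/n)\le M_\eps(P)$.
This is the first assertion. The second follows on replacing $z$ by $1/z$.

For (3), we may assume that $\alpha$ is an integer, because multiplication by a constant in $(0,1]$ does not increase $M_\eps$.
Then $P=z^{-\alpha}F$ is a polynomial and $\log\max(|P|,\eps)$ is subharmonic. Its mean over $|z|=r$ is therefore at most its mean over $\T$.
\end{proof}

We now estimate one coefficient of $F$ by $M_\eps(F)$. Frequencies on its left are expensive, those on its right are cheap, and those in a few prescribed ranges need not be counted.

\begin{lemma}\label{lem:sparse}\ \\
Let $\Lambda\subset\Z$ be a finite set containing $0$, and let $F=\sum_{j\in\Lambda}c_jz^j$ satisfy $\norm{F}_{L^2(\T)}\le1$.
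Let $\rho_0,\ldots,\rho_q>0$ be such that $\min\Lambda\ge-\rho_0/K$. Denote by $k_-$ the number of negative elements of $\Lambda$, and by $k_+$ the number of its elements in
$(0,\rho_0)\setminus\bigcup_{l=1}^q[\rho_l,K\rho_l]$. Then, for $0<\eps<1$,
$$
|c_0|\le3\,K^{3(k_-+k_+/K)}\,\eps^{-1/16}\,M_\eps(F).
$$
\end{lemma}

\begin{proof}
We remove the nonzero elements of $\Lambda$ in several steps. Each step multiplies the coefficients by numbers in $[0,1]$, so the $L^2$-norm remains at most $1$.

Let $\delta=\eps/(q+1)$. When all the current frequencies are at least $-\rho/K$, we can \emph{cut at $\rho$}. This means that we multiply the $j$-th coefficient by $\delta^{j/\rho+1/K}$ and then delete
all frequencies $j\ge\rho$. The deleted part has norm at most $\delta$. By parts (3) and (1) of Lemma \ref{lem:mahler}, a cut multiplies $M_\eps$ by at most $1+\frac1{q+1}$.
It multiplies the constant coefficient by $\delta^{1/K}$.

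We first cut at $\rho_0$. Then, as long as a nonzero frequency remains, we let $\alpha\le0\le\beta$ be the smallest and the largest remaining frequency, and we do one of the following.
\begin{enumerate}
\item[(i)] If $|\alpha|\ge\beta/K^2$, then $\alpha<0$, and we remove $\alpha$ with the multiplier $\frac{j-\alpha}{\beta-\alpha}$. The constant coefficient is divided by at most $1+K^2\le K^3$.
\item[(ii)] If $|\alpha|<\beta/K^2$ and $\beta$ lies in none of the intervals $[\rho_l,K\rho_l]$, $l\ge1$, we remove $\beta$ with the multiplier $\frac{\beta-j}{\beta-\alpha}$.
The constant coefficient is divided by at most $1+K^{-2}\le K^{3/K}$.
\item[(iii)] If $|\alpha|<\beta/K^2$ and $\beta\in[\rho_l,K\rho_l]$ for some $l\ge1$, then $|\alpha|<\rho_l/K$, and we cut at $\rho_l$.
\end{enumerate}
Steps (i) and (ii) do not increase $M_\eps$, and they occur at most $k_-$ and $k_+$ times respectively. Step (iii) occurs at most once for each $l$, so there are at most $q+1$ cuts in all.
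We end with a constant, whose modulus is at most its $M_\eps$. Hence
$$
|c_0|\,K^{-3(k_-+k_+/K)}\,\delta^{(q+1)/K}\le e\,M_\eps(F).
$$
Finally, $\delta^{-(q+1)/K}=\bigl((q+1)/\eps\bigr)^{\frac1{16(q+1)}}\le e^{\frac1{16e}}\eps^{-1/16}$, and $e^{1+\frac1{16e}}\le3$.
\end{proof}

The continuous counterpart of $k_-+k_+/K$ is the following quantity. For a bounded measurable set $S$ and $a\le y$, we put
$$
w(a,y)=|S\cap[a,y]|+\frac1K\inf_{\rho\in(0,\infty)^q}|R(a,y,\rho)|,
$$
where
$$
R(a,y,\rho)=\bigl(S\cap[y,y+K(y-a)]\bigr)\setminus\bigcup_{l=1}^q[y+\rho_l,y+K\rho_l].
$$
Note that $w(a,a)=0$. Moreover $w(a,\cdot)$ is continuous, because $y\mapsto|R(a,y,\rho)|$ is Lipschitz with a constant independent of $\rho$.

\begin{proposition}\label{prop:step}\ \\
Let $S$ be bounded and measurable, and let $a\le b$, $t\ge32$, $\eta>0$ and $|\Sigma|\le t/\eta$. Assume that
$$
w(a,y)\le\frac{2^{-14}\eta}{\log K}\qquad\mbox{for all }y\in(a,b).
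$$
If $\norm{f}_2\le1$, $\norm{f}_{L^2((S_a)^c)}\le e^{-t}$ and $\norm{\widehat f\,}_{L^2(\Sigma^c)}\le e^{-t}$, then $\norm{f}_{L^2((S_b)^c)}\le e^{-t/2}$.
\end{proposition}

\begin{proof}
After a dilation we may assume that $\eta=16t$. Then $|\Sigma|\le1/16$, and on $(a,b)$ we have $w(a,y)\le w_0:=2^{-10}t/\log K$.

Let $\eps=e^{-t}$ and $g=\chi_{S_a}f$. At every point we define
$$
g_1(x)=\int_\Sigma\widehat g(\xi)e^{2\pi ix\xi}\d\xi,\qquad g_2(x)=g(x)-g_1(x).
$$
Then $\norm{g_2}_2=\norm{\widehat g}_{L^2(\Sigma^c)}\le\norm{\widehat f\,}_{L^2(\Sigma^c)}+\norm{f-g}_2\le2\eps$.

Fix $y\in S\cap(a,b)$. Choose $\rho$ so that the function $\phi=\chi_{S\cap[a,y]}+K^{-1}\chi_{R(a,y,\rho)}$ has integral at most $2w_0$.
For every measurable $\Phi\ge0$,
$$
\int_1^2\sum_{j\ne0}\Phi(y+j\lambda)\d\lambda=\int_\R\Phi(y+x)\sum_{|x|/2\le j\le|x|}\frac1j\d x\le2\int_\R\Phi(x)\d x.
$$
We apply this to $|g|^2$, $|g_2|^2$ and $\phi$. By Chebyshev's inequality, each of the following three estimates fails on a set of $\lambda\in[1,2]$ of measure at most $1/4$:
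\begin{equation}\label{eq:three}
\sum_{j\ne0}|g(y+j\lambda)|^2\le8,\quad\sum_{j\ne0}|g_2(y+j\lambda)|^2\le32\eps^2,\quad\sum_{j\ne0}\phi(y+j\lambda)\le16w_0.
\end{equation}
Fix a $\lambda$ for which all three hold. Let $\Lambda=\{j\in\Z:\ y+j\lambda\in S_a\}$, which is finite and contains $0$, and set
$$
B(y)=\bigl(|g(y)|^2+\eps^{-2}|g_2(y)|^2+32\bigr)^{1/2},\qquad F(z)=\frac1{B(y)}\sum_{j\in\Lambda}g(y+j\lambda)z^j.
$$
By \eqref{eq:three}, $\norm{F}_{L^2(\T)}\le1$.

Let us show that $M_\eps(F)$ is small. Since $\widehat{g_1}=\chi_\Sigma\widehat g$ is integrable, the formula
$$
U(e^{-2\pi i\tau})=\frac1\lambda\sum_{k\in\Z}\widehat{g_1}\Bigl(\frac{\tau+k}{\lambda}\Bigr)e^{2\pi iy(\tau+k)/\lambda}
$$
defines a function $U\in L^1(\T)$, whose Fourier series is $\sum_jg_1(y+j\lambda)z^j$. It vanishes on a set $E\subset\T$ with $\sigma(E)\ge1-\lambda|\Sigma|\ge7/8$.
The Fourier coefficients of $B(y)F-U$ are the numbers $g_2(y+j\lambda)$. Parseval's identity and \eqref{eq:three} therefore give $\norm{F}_{L^2(E)}\le\eps$.

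Let $W=\eps$ on $E$ and $W=1$ elsewhere. Then $\norm{F/W}^2_{L^2(\T)}\le2$ and $\max(|F|,\eps)\le W(1+|F/W|^2)^{1/2}$. By concavity of the logarithm,
$$
M_\eps(F)\le\sqrt3\,\eps^{7/8}.
$$

We now apply Lemma \ref{lem:sparse} with the radii $K(y-a)/\lambda,\ \rho_1/\lambda,\ldots,\rho_q/\lambda$. By the last estimate in \eqref{eq:three},
$k_-+k_+/K\le16w_0=t/(64\log K)$, so that $K^{3(k_-+k_+/K)}\le\eps^{-1/16}$. We obtain
$$
|g(y)|\le3\sqrt3\,\eps^{3/4}B(y).
$$
This inequality no longer involves $\lambda$ or $\rho$, and it holds for every $y\in S\cap(a,b)$. We square it and integrate. As $|S\cap(a,b)|\le w_0$,
$$
\norm{f}^2_{L^2(S\cap(a,b))}\le27\eps^{3/2}(1+4+32w_0)\le27(5+t)e^{-3t/2}.
$$
Hence $\norm{f}^2_{L^2((S_b)^c)}\le e^{-2t}+27(5+t)e^{-3t/2}$, which is at most $e^{-t}$ for $t\ge32$.
\end{proof}

\section{Strong annihilating families}

Proposition \ref{prop:step} moves the left end of $S$ from $a$ to the first point $y$ at which $w(a,y)$ exhausts a given budget.
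The second term of $w$ may use almost all of this budget, in which case almost no measure is removed. We first show that this cannot happen too often.

\begin{lemma}\label{lem:count}\ \\
Let $\nu\ge1$ be an integer and take $q=\nu+2$. Let $\kappa_1,\ldots,\kappa_m>0$, and assume that every subsequence in which each term is at most half of the preceding one has at most $\nu$ terms.
Let $S\subset[a_0,b]$ be measurable, with $\sum_i\kappa_i>3|S|$. Then there are points $a_0\le a_1\le\cdots\le a_m=b$ such that
$$
w(a_{i-1},y)\le2\kappa_i\qquad\mbox{for }a_{i-1}\le y\le a_i,\quad i=1,\ldots,m.
$$
\end{lemma}

\begin{proof}
Let $a_i$ be the smallest $y\in[a_{i-1},b]$ with $w(a_{i-1},y)=2\kappa_i$, and let $a_i=b$ if there is no such $y$. We have to show that $a_m=b$.
Suppose that $a_m<b$. Then $w(a_{i-1},a_i)=2\kappa_i$ and $\Delta_i:=a_i-a_{i-1}>0$ for every $i$.

Call $i$ \emph{slow} if $|S\cap[a_{i-1},a_i]|<\kappa_i$. The sum of the $\kappa_i$ over the other indices is at most $|S|$. We reach a contradiction if we prove that
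\begin{equation}\label{eq:slow}
\sum_{i\ \mathrm{slow}}\kappa_i\le2|S|.
\end{equation}
For every $i$, put $Q_i=[a_i,a_i+\Delta_i/K]$. To each slow index $i$ we will attach a subset $P_i$ of $Q_i$.

\smallskip

Fix a slow index $i$ and write $y=a_i$. By the definition of $w$,
\begin{equation}\label{eq:heavy}
|R(a_{i-1},y,\rho)|>K\kappa_i\qquad\mbox{for every }\rho\in(0,\infty)^q.
\end{equation}
We claim that there are positive numbers $r_0=\Delta_i,r_1,\ldots,r_\nu$, with $r_l<r_{l-1}/K$, such that
\begin{equation}\label{eq:radii}
|S\cap[y+r_l,y+r_{l-1}/K]|=\kappa_i\quad(1\le l\le\nu),\qquad|S\cap[y,y+r_\nu/K]|>\kappa_i.
\end{equation}
Indeed, suppose that $r_0,\ldots,r_l$ have been found, with $0\le l\le\nu$. In \eqref{eq:heavy}, take for $\rho$ the $l+2\le q$ numbers $\Delta_i,r_0/K,\ldots,r_l/K$, repeated if necessary.
This gives
$$
l\kappa_i+|S\cap[y,y+r_l/K]|>K\kappa_i.
$$
As $K\ge\nu+1$, we get $|S\cap[y,y+r_l/K]|>\kappa_i$. If $l<\nu$, this allows us to choose $r_{l+1}$. If $l=\nu$, it completes \eqref{eq:radii}.

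Now let $1\le l\le\nu$. If $i'>i$ and $Q_{i'}$ meets $[y+r_l/K,y+r_l]$, then $[a_{i'-1},a_{i'}]\subset[y,y+r_l]$. The intervals $[a_{i'-1},a_{i'}]$ do not overlap, so the total length of these $Q_{i'}$
is at most $r_l/K<r_l-r_l/K$. We can therefore choose a point
$$
x_{i,l}\in[y+r_l/K,y+r_l]\setminus\bigcup_{i'>i}Q_{i'}.
$$
Let $P_{i,l}$ be a closed interval with left end $x_{i,l}$ and $|S\cap P_{i,l}|=\kappa_i/2$. By \eqref{eq:radii}, it lies in $[y+r_l/K,\,y+r_{l-1}/K)$.
Thus $P_{i,1},\ldots,P_{i,\nu}$ are disjoint subsets of $Q_i$, and their union $P_i$ satisfies
\begin{equation}\label{eq:Pi}
|S\cap P_i|=\frac{\nu\kappa_i}2,\qquad|S\cap[a_i,x]|\ge\kappa_i\quad\mbox{for every }x\in P_i.
\end{equation}

\smallskip

It remains to bound the overlap of the $P_i$. Let $i<i'$ be slow and let $x\in P_{i,l}\cap P_{i'}$. The interval $Q_{i'}$ contains $x$, but it does not contain $x_{i,l}\le x$.
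Its left end $a_{i'}$ thus lies in $(x_{i,l},x]$, and so $[a_{i'},x]\subset P_{i,l}$. By \eqref{eq:Pi},
$$
\kappa_{i'}\le|S\cap[a_{i'},x]|\le|S\cap P_{i,l}|=\frac{\kappa_i}2.
$$
Our assumption on the $\kappa_i$ now shows that no point belongs to more than $\nu$ of the sets $P_i$. Hence $\sum_{i\ \mathrm{slow}}\nu\kappa_i/2\le\nu|S|$, which is \eqref{eq:slow}.
\end{proof}

We can now prove the first part of Theorem B, in a form that needs no monotonicity. For nonincreasing $\eta_j$, one has $\nu=1$ below.

\begin{theorem}\label{th:main}\ \\
Let $t_1\ge32$, $t_{j+1}\ge2t_j$ and $\eta_1,\ldots,\eta_m>0$. Let $\nu$ be the largest length of a subsequence of $(\eta_j)$ in which each term is at least twice the preceding one. If
$$
|\Sigma_j|\le\frac{t_j}{\eta_j}\quad(1\le j\le m)\qquad\mbox{and}\qquad2^{20}\log(1+\nu)\,|S|\le\sum_{j=1}^m\eta_j,
$$
then $(S;\Sigma_1,\ldots,\Sigma_m)$ is a strong annihilating family at the levels $t_1,\ldots,t_m$.
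\end{theorem}

\begin{proof}
Otherwise there is an $f$ with $\norm{f}_2=1$, $\norm{f}_{L^2(S^c)}<e^{-t_m}$ and $\norm{\widehat f\,}_{L^2(\Sigma_j^c)}<e^{-t_j}$ for every $j$.
The inequality on $S^c$ is strict, so we may intersect $S$ with a large interval and assume that $S\subset[a_0,b]$.

Take $q=\nu+2$. Then $K=(4\nu+12)^2\le(1+\nu)^8$. We use the levels in decreasing order and set
$$
\kappa_i=\frac{2^{-15}\eta_{m+1-i}}{\log K},\qquad i=1,\ldots,m.
$$
The sum of the $\kappa_i$ is positive and at least $4|S|$, so Lemma \ref{lem:count} provides points $a_0\le\cdots\le a_m=b$.
Suppose that
$$
\norm{f}_{L^2((S_{a_{i-1}})^c)}\le e^{-t_j},\qquad\mbox{where }j=m+1-i.
$$
This holds for $i=1$. Proposition \ref{prop:step}, applied to $a_{i-1},a_i,t_j,\eta_j$ and $\Sigma_j$, gives $\norm{f}_{L^2((S_{a_i})^c)}\le e^{-t_j/2}$. If $j\ge2$, this is at most $e^{-t_{j-1}}$ and we can continue.
For $i=m$ the set $S_{a_m}$ has measure zero, and we get $1=\norm{f}_2\le e^{-t_1/2}$, a contradiction.
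\end{proof}

The second part of Theorem B follows from the classical construction by repeated convolution \cite{In}, applied with $v_j=t_j/\eta_j$.

\begin{lemma}\label{lem:example}\ \\
Let $t_j\ge1$ and $v_j>0$ be finite or infinite sequences with $L=\sum_jt_j/v_j<\infty$. There is a nonzero $f\in L^2(\R)$, $f\ge0$, supported in an interval of length $18L$, such that for every $j$,
$$
\norm{\widehat f\,}_{L^2(\{|\xi|\ge v_j/2\})}\le\tfrac12e^{-t_j}\norm{f}_2\qquad\mbox{and}\qquad\sup_{|\xi|\ge v_j/2}|\widehat f(\xi)|\le e^{-t_j}\widehat f(0).
$$
\end{lemma}

\begin{proof}
Let $N_j=\lceil t_j\rceil+1\le3t_j$ and $\ell=2\sum_jN_j/v_j\le6L$. Let $\mu$ be the law of a sum of independent random variables, of which $N_j$ are uniform on $[-1/v_j,1/v_j]$ for each $j$.
Then $\mu$ is supported in $[-\ell/2,\ell/2]$ and, for $|\xi|\ge v_j/2$,
$$
|\widehat\mu(\xi)|\le\left|\frac{\sin(2\pi\xi/v_j)}{2\pi\xi/v_j}\right|^{N_j}\le\pi^{-N_j}\le\frac{e^{-t_j}}\pi.
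$$
Take $f=\mu*\chi_{[-\ell,\ell]}$. It is supported in an interval of length $3\ell$ and equals $1$ on $[-\ell/2,\ell/2]$, so $\norm{\chi_{[-\ell,\ell]}}_2\le\sqrt2\norm{f}_2$.
Both estimates follow, since $\sqrt2/\pi<1/2$ and $|\widehat f|\le\widehat f(0)|\widehat\mu|$.
\end{proof}

We turn to the consequences of Theorem B.

\begin{proof}[Proof of Theorem C]
The two monotonicity assumptions make $\omega$ continuous, and $\omega$ is unbounded because $I$ is. For large $j$, let $v_j$ be the smallest solution of $\omega(v)=2^{j+1}$, and put
$$
t_j=2^j,\qquad\eta_j=\frac{t_j}{v_j}=\frac{\omega(v_j)}{2v_j}.
$$
The $\eta_j$ are nonincreasing. As $\ee_{\widehat f}(v_j)=O(e^{-2t_j})$, there is a $j_0\ge5$ such that, for every $j\ge j_0$, some set $\Sigma_j$ satisfies $|\Sigma_j|\le v_j$ and $\norm{\widehat f\,}_{L^2(\Sigma_j^c)}<e^{-t_j}$.
Moreover $I(v_{j+1})-I(v_j)\le2^{j+2}/v_j=4\eta_j$. Hence, if $V$ is large and $v_m\le V<v_{m+1}$,
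$$
I(V)\le I(v_{j_0})+4\sum_{j=j_0}^m\eta_j\le8\sum_{j=j_0}^m\eta_j.
$$
Let $|S|\le2^{-23}I(V)$. By Theorem B, the family $(S;\Sigma_{j_0},\ldots,\Sigma_m)$ satisfies \eqref{eq:family}. All the terms involving $\widehat f$ are less than $1=\norm{f}_2$.
Therefore $\norm{f}_{L^2(S^c)}\ge e^{-t_m}\ge e^{-\omega(V)}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assume that \eqref{eq:ingham} fails, that $\norm{f}_2=1$ and that $\ee_{\widehat f}(v)=O(e^{-v\theta(v)})$. Let $\omega(v)=\sup_{1\le u\le v}u\theta(u)$.
This function is nondecreasing. For $v\le u\le v'$ we have $u\theta(u)\le v'\theta(v)\le(v'/v)\omega(v)$, so $\omega(v)/v$ is nonincreasing.
Also $I(V)\to\infty$, and $\ee_{\widehat f}(v)=O(e^{-\omega(v)})$ because $\ee_{\widehat f}$ is nonincreasing.
By Theorem C, $\ee_f(s)>0$ for arbitrarily large $s$. Thus $\supp f$ has infinite measure.

Conversely, assume \eqref{eq:ingham}. Then Lemma \ref{lem:example} applies to $v_j=2^j$ and $t_j=1+2^{j+1}\theta(2^j)$, $j\ge0$. Since $v\theta(v)\le t_j$ on $[2^j,2^{j+1}]$, it gives a nonzero compactly supported $f$ with
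\begin{equation}\label{eq:tails}
\norm{\widehat f\,}_{L^2(\{|\xi|\ge v/2\})}\le e^{-v\theta(v)}\norm{f}_2,\qquad v\ge1,
\end{equation}
as required.
\end{proof}

Here is the same result in terms of level sets.

\begin{corollary}\label{cor:level}\ \\
Let $\psi:[1,\infty)\to(0,\infty)$ be nondecreasing, with $\psi(t)=O(e^{t/2})$. There exists a nonzero $f\in L^2(\R)$ with
$$
|\supp f|<\infty\qquad\mbox{and}\qquad\bigl|\{|\widehat f|>e^{-t}\}\bigr|=O\bigl(t\psi(t)\bigr),\quad t\to\infty,
$$
if and only if $\int_1^\infty\frac{\mathrm{d}t}{t\psi(t)}<\infty$.
\end{corollary}

\begin{proof}
Let $f$ be such a function, with $|\{|\widehat f|>e^{-t}\}|\le At\psi(t)$ for $t\ge1$. The growth condition on $\psi$ implies that $\widehat f\in L^1(\R)$. Put
$$
t_j=2^j,\qquad\Sigma_j=\{|\widehat f|>e^{-4t_j}\},\qquad\eta_j=\frac1{4A\psi(4t_j)}.
$$
Then $|\Sigma_j|\le t_j/\eta_j$. For $j\ge j_0$, with $j_0\ge5$ large enough,
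$$
\norm{\widehat f\,}^2_{L^2(\Sigma_j^c)}\le e^{-4t_j}\norm{\widehat f\,}_1<e^{-2t_j}\norm{f}_2^2.
$$
So no family $(\supp f;\Sigma_{j_0},\ldots,\Sigma_m)$ satisfies \eqref{eq:family}. Theorem B gives $\sum_{j\ge j_0}\eta_j\le2^{20}|\supp f|$, and the integral converges.

For the converse, apply Lemma \ref{lem:example} to $t_j=2^j$ and $v_j=2^j\psi(2^{j-1})$, $j\ge1$, and normalize $\widehat f(0)=1$.
For $2^{j-1}\le t\le2^j$, the set $\{|\widehat f|>e^{-t}\}$ then has measure at most $v_j\le2t\psi(t)$.
\end{proof}

Finally, Theorem \ref{th:main} gives a bound that involves no majorant at all.

\begin{corollary}\ \\
Every nonzero $f\in L^2(\R)$ with support of finite measure satisfies \eqref{eq:triple}.
\end{corollary}

\begin{proof}
Let $\norm{f}_2=1$ and $S=\supp f$. The function $\ee_{\widehat f}$ is continuous and decreases from $1$ to $0$. For $j\ge5$, let $v_j$ be the smallest solution of $\ee_{\widehat f}(v)=e^{-2^{j+1}}$, and put $t_j=2^j$ and $\eta_j=t_j/v_j$.
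Choose $\Sigma_j$ with $|\Sigma_j|\le v_j$ and $\norm{\widehat f\,}_{L^2(\Sigma_j^c)}<e^{-t_j}$. No finite collection of these sets forms a strong annihilating family with $S$.

Theorem \ref{th:main}, applied to one index, gives $\eta_j\le2^{20}|S|$. Next we apply it to the indices $j\le m$ with $\eta_j\ge|S|/m$, for which $\nu\le21+\log_2m$. The remaining indices contribute at most $|S|$, so
$$
\sum_{j=5}^m\eta_j\le|S|+2^{20}|S|\log(22+\log_2m).
$$
The part of the integral in \eqref{eq:triple} over $[v_j,v_{j+1}]$ is at most $4\eta_j$, and the part with $v\le v_5$ is at most $64$.
Since $v_m\ge2^{m-20}/|S|$, we have $v_m\ge V$ for some $m=O(\log V)$, and \eqref{eq:triple} follows.
\end{proof}

\section{Examples}

In this section $\theta$ is positive and nonincreasing. Note that \eqref{eq:ingham} is unchanged when $\theta(v)$ is replaced by $c\,\theta(cv)$, $c>0$.

\subsection{The Schr\"odinger propagator}\

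Let $u$ solve $i\partial_tu+\partial_x^2u=0$ with $u(0)\in L^2(\R)$, and let $T>0$. Then
$$
u(T,x)=\frac{e^{ix^2/4T}}{\sqrt{4\pi iT}}\;\widehat g\Bigl(\frac{x}{4\pi T}\Bigr),\qquad g(y)=e^{iy^2/4T}u(0,y).
$$
Theorems B and A, applied to $g$, give the following result.

\begin{theorem}[Observability and uniqueness at two times]\
\begin{enumerate}
\item Let $t_j,\eta_j$ be as in Theorem B. If $|\Sigma_j|\le4\pi Tt_j/\eta_j$ and $|S|\le2^{-20}\sum_j\eta_j$, then
$$
\norm{u(0)}_2\le\max\Bigl\{e^{t_m}\norm{u(0)}_{L^2(S^c)},\ \max_{1\le j\le m}e^{t_j}\norm{u(T)}_{L^2(\Sigma_j^c)}\Bigr\}.
$$
\item There is a nonzero solution with $|\supp u(0)|<\infty$ and $\ee_{u(T)}(v)=O(e^{-v\theta(v)})$ if and only if \eqref{eq:ingham} holds.
\end{enumerate}
\end{theorem}

\subsection{The Fourier-Bessel transform of order $1/2$}\

This is the Fourier transform of radial functions on $\R^3$. We define $\ee_g$ for $g\in L^2(\R^3)$ as before, with the Lebesgue measure of $\R^3$.

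\begin{theorem}[Ingham's theorem in measure for radial functions]\ \\
There is a nonzero radial $f\in L^2(\R^3)$ with support of finite measure and $\ee_{\widehat f}(r^3)=O(e^{-r\theta(r)})$ if and only if \eqref{eq:ingham} holds.
\end{theorem}

\begin{proof}
Write $f(x)=f_0(|x|)$ and $\widehat f(\xi)=f_1(|\xi|)$. The map that sends $f$ to $g(s)=\sqrt{2\pi}\,sf_0(|s|)$ is an isometry onto the odd functions of $L^2(\R)$, and $\widehat g(s)=-i\sqrt{2\pi}\,sf_1(|s|)$.
For $A\subset(0,\infty)$, the set $\{x\in\R^3:|x|\in A\}$ has volume $4\pi\int_As^2\d s\ge|A|^3$. So if $f$ has support of finite measure, the same is true of $g$.
The infimum defining $\ee_{\widehat f}$ is attained on a radial set, hence $\ee_{\widehat g}(2r)\le\ee_{\widehat f}(r^3)$. Theorem A shows that \eqref{eq:ingham} is necessary.

If \eqref{eq:ingham} holds, translate the function in \eqref{eq:tails} so that its support lies in $(0,\infty)$, and let $g$ be its odd part.
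The corresponding radial function $f$ is nonzero and compactly supported. A ball of radius $r/2$ has volume less than $r^3$, so
$\ee_{\widehat f}(r^3)\le\norm{\widehat g}_{L^2(\{|s|\ge r/2\})}=O(e^{-r\theta(r)})$.
\end{proof}

\end{document}
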